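\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{frontmatter}

\title{A short proof of Hoeffding's inequality for supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Grama and Liu proved Hoeffding's variance-dependent bound for
supermartingales whose differences are bounded from above. We show that one
affine change of the differences reduces their theorem to the Chernoff
computation for a binomial law. The proof needs neither Bennett's two-point
lemma nor Hoeffding's concavity lemma.
\end{abstract}

\begin{keyword}
Concentration inequalities \sep Hoeffding's inequality \sep
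Freedman's inequality \sep supermartingales
\MSC Primary 60G42 \sep 60E15; secondary 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}

Consider independent random variables $\xi_1,\dots,\xi_n$ with mean zero and
$\xi_i\leq1$, and suppose that their sum $X_n$ has variance $v^2>0$. Sharpening
a result of Bennett (1962, \cite{B62}), Hoeffding (1963, \cite{Ho63},
Theorem 3) showed that, for $0<x<n$,
\begin{equation}\label{Ho}
\Prob(X_n\geq x)\leq
\left\{\left(\frac pq\right)^{q}\left(\frac{1-p}{1-q}\right)^{1-q}\right\}^{n},
\qquad p=\frac{v^2}{n+v^2},\quad q=\frac{x+v^2}{n+v^2}.
\end{equation}
Freedman (1975, \cite{FR75}) carried Bennett's bound over to martingales.
Bentkus (2004, \cite{Be04}) obtained (\ref{Ho}) for martingales in which each
conditional variance has a non-random bound, and Pinelis (2006, \cite{P06})
treated supermartingales under the same kind of assumption. Fan, Grama and Liu
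(2012, \cite{FGL12}) established the maximal form of (\ref{Ho}) for
supermartingales, constraining only the sum of the conditional second moments.
For a book treatment of such inequalities, see Bercu, Delyon and Rio
(2015, \cite{BDR15}).

The proof in \cite{FGL12} rests on two analytic lemmas. The first, due to
Bennett, says that if $\xi\leq1$, $\E\xi\leq0$ and $\E\xi^2=t$, then
\begin{equation}\label{be}
\log\E e^{\lambda\xi}\leq f(\lambda,t):=
\log\frac{e^{-\lambda t}+te^{\lambda}}{1+t},\qquad\lambda\geq0.
\end{equation}
It is obtained by placing above $y\mapsto e^{\lambda y}$ a parabola tangent at
$-t$. The second, due to Hoeffding, says that $f(\lambda,t)$ is increasing and
concave in $t$. Jensen's inequality, the monotonicity of $kf(\lambda,v^2/k)$
in $k$ and a change of measure then complete the argument. Parts of this scheme
have known shortcuts. There is a brief proof of (\ref{be}) (see \cite{P06},
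Lemma 3.2), and Ville's inequality can replace the change of measure, as in
Howard et al.\ \cite{HRMS20}. These shortcuts leave the nonlinear function $f$
in place, and with it the need for the second lemma.

The aim of this note is to prove the theorem of \cite{FGL12} without either
lemma. Instead of fitting a parabola to each conditional variance, we use the
same parabola at every step, the one belonging to the average value $s=v^2/n$.
In terms of the variables
\[
\eta_i=\frac{s+\xi_i}{1+s}\leq1,
\]
this parabola is just the Taylor bound
$e^{\lambda y}\leq1+\lambda y+(e^\lambda-1-\lambda)y^2$. The first two
conditional moments of the $\eta_i$ are, on average over $i$, both at most $p$.
Since the Taylor bound sees only these two moments, the $\eta_i$ can be handled
like Bernoulli variables with parameter $p$, and (\ref{Ho}) is the Chernoff
bound for their sum.

The ingredients are classical. The Taylor bound and the idea of stopping are in
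Freedman \cite{FR75}, and the parabola is Bennett's. The same affine map is used
in \cite{Be04,P06} to turn the extremal two-point sum into a binomial variable.
The closest argument is Theorem 2.1 of Fan, Grama and Liu \cite{FGL15}, which
also averages an estimate that is affine in the conditional variance. Combined
with the Taylor bound for the unshifted $\xi_i$, it gives
$e^{-\lambda x}\{1+(e^\lambda-1-\lambda)s\}^n$, which is weaker than
(\ref{Ho}). Our contribution is the observation that shifting by $s$ first
removes this loss entirely.

Section \ref{sec2} contains the statements. The theorem is proved in Section
\ref{sec3}, and its consequences are derived in Section \ref{sec4}.

\section{Main Results}\label{sec2}

Fix a filtration $\F_0\subseteq\dots\subseteq\F_n$ on a probability space.
Throughout, $\xi_1,\dots,\xi_n$ are supermartingale differences: each $\xi_i$ is
integrable and $\F_i$-measurable, and $\E(\xi_i|\F_{i-1})\leq0$. Write
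\[
\sigma_i^2=\E(\xi_i^2|\F_{i-1})\in[0,\infty],\qquad
X_k=\sum_{i=1}^k\xi_i,\qquad
\langle X\rangle_k=\sum_{i=1}^k\sigma_i^2 .
\]
For $x\geq0$ and $v>0$, let
\[
A(x,v)=\left\{X_k\geq x\ \text{and}\ \langle X\rangle_k\leq v^2\
\text{for some}\ 1\leq k\leq n\right\}.
\]
Put $H_n(x,v)=0$ for $x>n$, and
\[
H_n(x,v)=\left\{\left(\frac{v^2}{x+v^2}\right)^{x+v^2}
\left(\frac{n}{n-x}\right)^{n-x}\right\}^{\frac{n}{n+v^2}}
\qquad\text{for }0\leq x\leq n,
\]
where the second factor is read as $1$ at $x=n$. For $x<n$ this is the
right-hand side of (\ref{Ho}), because
\[
\frac pq=\frac{v^2}{x+v^2},\qquad \frac{1-p}{1-q}=\frac{n}{n-x},\qquad
1-q=\frac{n-x}{n+v^2}.
\]

\begin{thm}[Fan, Grama and Liu \cite{FGL12}, Theorem 2.1]\label{th1}
If $\xi_i\leq1$ for every $i$, then
\begin{equation}\label{main}
\Prob(A(x,v))\leq H_n(x,v)\qquad\text{for all }x\geq0\text{ and }v>0.
\end{equation}
\end{thm}

The bounds of Freedman, Bennett and Bernstein follow from (\ref{main}) through
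the comparisons below. These are Remark 2.1 of \cite{FGL12}, where they are
deduced with the help of the concavity of $f$. We check them directly.

\begin{remark}\label{rem1}
For $x\geq0$ and $v>0$,
\begin{align*}
H_n(x,v)&\leq F(x,v):=\left(\frac{v^2}{x+v^2}\right)^{x+v^2}e^x\\
&\leq B_1(x,v):=\exp\left\{-\frac{x^2}
{v^2\big(1+\sqrt{1+2x/(3v^2)}\,\big)+x/3}\right\}\\
&\leq B_2(x,v):=\exp\left\{-\frac{x^2}{2(v^2+x/3)}\right\},
\end{align*}
and $H_n(x,v)\uparrow F(x,v)$ as $n\to\infty$.
\end{remark}

Theorem 2.2 of \cite{FGL12} gives the bound $F(x,v)$ for martingales satisfying
a moment condition in place of $\xi_i\leq1$. It needs no separate exponential
estimate, since the condition forces $\xi_i\leq1$ wherever $\sigma_i^2$ is
finite.

\begin{corollary}\label{co1}
Inequality (\ref{main}) remains valid if the hypothesis $\xi_i\leq1$ is replaced
by $\E(\xi_i^2e^{\lambda\xi_i}|\F_{i-1})\leq e^\lambda\sigma_i^2$ for all
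$\lambda\geq0$.
\end{corollary}

\section{Proof of the Theorem}\label{sec3}

\begin{lemma}\label{lem}
If $\lambda\geq0$ and $y\leq1$, then
$e^{\lambda y}\leq1+\lambda y+(e^\lambda-1-\lambda)y^2$.
\end{lemma}

\textbf{Proof.} By Taylor's formula,
$e^{\lambda y}-1-\lambda y=y^2\int_0^\lambda(\lambda-u)e^{uy}\,du$. The integral
is nondecreasing in $y$ and equals $e^\lambda-1-\lambda$ at $y=1$.\hfill\qed

\medskip

\textbf{Proof of Theorem \ref{th1}.} Since $X_k\leq n$, we may suppose that
$x\leq n$.

\emph{Step 1: stopping.} Let $I_i$ be the indicator of the event
\[
\left\{\langle X\rangle_i\leq v^2\ \text{and}\ X_j<x\ \text{for all}\
1\leq j<i\right\}\in\F_{i-1}.
\]
The variables $I_i\xi_i$ are supermartingale differences bounded above by $1$.
As $I_1\geq\dots\geq I_n$, their conditional second moments add up to
$\sum_{i:I_i=1}\sigma_i^2\leq v^2$. On $A(x,v)$, the first $k\geq1$ with
$X_k\geq x$ satisfies $\langle X\rangle_k\leq v^2$, so $I_i=1$ exactly for
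$i\leq k$, and $\sum_{i=1}^nI_i\xi_i=X_k\geq x$. Replacing $\xi_i$ by
$I_i\xi_i$, we may therefore assume that $\langle X\rangle_n\leq v^2$, and it
remains to bound $\Prob(X_n\geq x)$.

\emph{Step 2: shifting.} Set
\[
s=\frac{v^2}{n},\qquad
\eta_i=\frac{s+\xi_i}{1+s}\leq1,\qquad
\delta_i=\frac{\sigma_i^2-s}{(1+s)^2}.
\]
Each $\delta_i$ is bounded and $\F_{i-1}$-measurable, and
$\sum_{i=1}^n\delta_i\leq0$. The numbers in (\ref{Ho}) are $p=s/(1+s)$ and
$q=(s+x/n)/(1+s)$. Since $\E(\xi_i|\F_{i-1})\leq0$,
\[
\E(\eta_i|\F_{i-1})\leq p,\qquad
\E(\eta_i^2|\F_{i-1})\leq\frac{s^2+\sigma_i^2}{(1+s)^2}=p+\delta_i .
\]
Fix $\lambda\geq0$, and write $c=e^\lambda-1-\lambda\geq0$ and
$m=1-p+pe^\lambda$. Lemma \ref{lem} gives
\[
\E(e^{\lambda\eta_i}|\F_{i-1})\leq1+\lambda p+c(p+\delta_i)
=m+c\delta_i\leq m\,e^{c\delta_i/m}.
\]
Using $\sum_i\delta_i\leq0$, and then conditioning on $\F_{n-1},\dots,\F_0$ in
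turn, we get
\[
\E\prod_{i=1}^ne^{\lambda\eta_i}
\leq\E\prod_{i=1}^ne^{\lambda\eta_i-c\delta_i/m}\leq m^n .
\]

\emph{Step 3: the binomial bound.} The event $X_n\geq x$ is the event
$\sum_i\eta_i\geq nq$. By Markov's inequality,
\[
\Prob(X_n\geq x)\leq\left\{e^{-\lambda q}(1-p+pe^\lambda)\right\}^n .
\]
If $x<n$, take $e^\lambda=\frac{q(1-p)}{p(1-q)}\geq1$. Then
$1-p+pe^\lambda=\frac{1-p}{1-q}$, and the bound becomes the right-hand side of
(\ref{Ho}), which is $H_n(x,v)$. If $x=n$, then $q=1$, and letting
$\lambda\to\infty$ gives $p^n=H_n(n,v)$.\hfill\qed

\section{Proof of the Remark and the Corollary}\label{sec4}

\textbf{Proof of Remark \ref{rem1}.} Put $w=x/(3v^2)$, so that
$-\log B_1=9v^2(1+w-\sqrt{1+2w})$. As functions of $x$, the three quantities
$-\log H_n$ (for $x<n$), $-\log F$ and $-\log B_1$ vanish at $0$ together with
their first derivatives. Their second derivatives are, respectively,
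\[
\frac{1}{(v^2+x)(1-x/n)},\qquad\frac{1}{v^2+x},\qquad
\frac{1}{v^2(1+2w)^{3/2}}.
\]
Each is at least the next, since $(1+2w)^{3/2}\geq1+3w$. Moreover, the first
decreases to the second as $n\to\infty$. Integrating twice gives
$H_n\leq F\leq B_1$ and $H_n\uparrow F$; the case $x=n$ follows by continuity,
and $H_n=0$ for $x>n$. Finally, $B_1\leq B_2$ because
$\sqrt{1+2w}\leq1+w$.\hfill\qed

\medskip

\textbf{Proof of Corollary \ref{co1}.} Let $J_i$ be the indicator of
$\{\langle X\rangle_i\leq v^2\}\in\F_{i-1}$. The hypothesis gives
$\E(J_i\xi_i^2e^{\lambda(\xi_i-1)})\leq v^2$ for all $\lambda\geq0$. Letting
$\lambda\to\infty$ and using Fatou's lemma, we find that $J_i\xi_i\leq1$ almost
surely. If $\langle X\rangle_k\leq v^2$, then $J_1=\dots=J_k=1$. Hence $A(x,v)$
is contained in the corresponding event for the supermartingale differences
$J_i\xi_i$, to which Theorem \ref{th1} applies.\hfill\qed

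\end{document}
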